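# Arbitrarily many coexisting current self-oscillations and trains of charge dipoles in semiconductor superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weakly coupled superlattice at fixed dc bias can have any prescribed number of coexisting self-oscillations of the current. We use the discrete drift model of sequential tunneling, with an emitter whose current–field curve has a peak $J_p$ and a valley $J_v$. The $k$th mode is a train of $k$ charge dipoles, and its frequency is close to $k$ times the fundamental. For a long sample, each mode is an attracting set containing an exactly periodic solution. In the long-sample limit we find the crossover criterion: trains with $k\ge2$ are stable if the current at which accumulation and depletion layers move equally fast lies between $J_v$ and $J_p$, and unstable if it lies outside. The number of modes grows as $1/(J_p-J_v)$.

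---

Negative differential conductance makes a doped, weakly coupled superlattice (SL) break up into electric field domains. If the domain walls move, the current oscillates under dc bias [1]. By simulating a microscopic tunneling model, Sánchez, Moscoso, Bonilla, Platero and Aguado [2] found that two such oscillations coexist in an intermediate range of contact doping. One is mediated by a charge monopole and the other by a dipole. They proposed using the SL as a multifrequency oscillator. This raises two questions: how many oscillations can coexist, and which property of the contact decides it?

Much is known about the individual ingredients. A discrete drift-diffusion model with contact characteristics was derived from the microscopic model in Ref. [3], and its fronts were studied in Ref. [4]. The closest work to ours is the asymptotic analysis of the Gunn effect by Bonilla, Cantalapiedra, Gomila and Rubí [5]. They considered an N-shaped contact curve, obtained formal equations for any number of fronts, and showed that fronts are emitted at the peak and valley currents. They also described the one-dipole cycle and multiple shedding of dipoles. The limiting equations used below, and the case $k=1$, are theirs. Related front models explain chaos in p-Ge [6] and in SLs with Ohmic contacts [7]. These studies rely on formal asymptotics and simulation. We know of no earlier proof that self-oscillations coexist in a SL model, and of no construction of an unbounded number of them.

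Here we construct the $k$-dipole cycles, determine their stability for every $k$, and prove that they persist together in a SL with finitely many wells.

***1. Model and superlattice parameters.*** When backward tunneling is negligible, as it is above the first plateau, the sequential tunneling model reduces to the discrete drift model [3]. In dimensionless form,

$$\dot E_i+v(E_i)\,n_i=J(t),\qquad n_i=1+\frac{E_i-E_{i-1}}{\nu},\qquad i=1,\dots,N, \tag{1}$$

$$\dot E_0+j_e(E_0)=J(t),\qquad \sum_{i=1}^N E_i=N\phi. \tag{2}$$

Here $E_i$ is the field at barrier (site) $i$, $n_i$ the electron density, $\nu$ the well doping and $\phi$ the bias. The bias condition gives

$$J=\frac1N\sum_{i=1}^N v(E_i)\,n_i. \tag{3}$$

The drift velocity $v$ and the emitter current $j_e$ are smooth and positive on a field range $\mathcal E=[e_-,e_+]$. We make four assumptions.

**(A)** The curve $v$ has a maximum $v_M$ at $E_M$ and a minimum $v_m$ at $E_m>E_M$. Between these points $v'<0$, and outside them $v'>0$. Also $v(e_-)<v_m$ and $v(e_+)>v_M$. For $v_m<j<v_M$ we denote the solutions of $v(E)=j$ by $a(j)<m(j)<b(j)$.

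**(B)** The doping is moderate: $\nu v_M|v'|<v^2$ on $[E_M,E_m]$.

**(C)** The curve $j_e$ rises to a peak $J_p$ at $e_p$, falls to a valley $J_v$ at $e_v$, and rises again. We have $v_m<J_v<J_p<v_M$, $j_e(e_-)<J_v$ and $j_e(e_+)>J_p$. Moreover $e_p<m(j)<e_v$ for $j\in[J_v,J_p]$.

**(D)** The bias lies on the plateau: $a(J_p)<\phi<b(J_v)$.

For a prescribed current, Eq. (1) can be written as

$$\dot E_i=\frac{v(E_i)}{\nu}\,[E_{i-1}-f_J(E_i)],\qquad f_j(E)=E+\nu\Big(1-\frac{j}{v(E)}\Big). \tag{4}$$

By (B), $f_j$ is strictly increasing for $0<j\le v_M$. Equation (4) obeys the comparison principle, and a site influences only the sites downstream of it.

Suppose that a fraction $h$ of the SL has field $b(j)$ and the rest has field $a(j)$. The bias condition then requires

$$h=h(j)=\frac{\phi-a(j)}{b(j)-a(j)}.$$

Where $0\le h\le1$ we have $h'=-[(1-h)a'+hb']/(b-a)<0$. We denote the inverse function by $\mathcal J(h)$, and put $h_p=h(J_p)$, $h_v=h(J_v)$ and $\Delta=h_v-h_p>0$.

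***2. Charge fronts and main result.*** At constant current $j$, a front $E_i=U(i-ct)$ solves

$$-cU'(\zeta)+v(U(\zeta))\Big[1+\frac{U(\zeta)-U(\zeta-1)}{\nu}\Big]=j. \tag{5}$$

An accumulation front goes from $a$ upstream to $b$ downstream and has speed $c_+$. A depletion front goes from $b$ to $a$ and has speed $c_-$. We normalize $U(0)=m$.

We use a theorem of Mallet-Paret [8]. Consider a smooth lattice equation that is strictly increasing in the neighboring variables and is bistable, with three nondegenerate homogeneous states. It has a monotone front joining the outer states, and the speed is unique. Where the speed is nonzero, the profile is unique up to translation, $U'$ never vanishes, and the speed and normalized profile are $C^1$ in the parameters. To apply this, extend $v$ outside $\mathcal E$ as a positive increasing function.

**Lemma 1.** *On $(v_m,v_M)$ both speeds are positive, and $dc_+/dj<0<dc_-/dj$. There is a unique current $J_*$ with $c_+(J_*)=c_-(J_*)=:c_*$.*

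*Proof.* A stationary profile obeys $E_{i-1}=f_j(E_i)$. Since $f_j$ is increasing and fixes $m$, the sign of $E_i-m$ is constant along such a profile. Hence $c\ne0$. An upstream half-line on which $E_i\le m$, or $E_i\ge m$, keeps that property. Hence $c>0$.

For $j<\tilde j$, slide the profile $\tilde U$ until it touches $U$ from above. Subtracting the two equations (5) at the contact point gives $(c-\tilde c)U'\ge\tilde j-j$. This yields the signs of the derivatives.

Now divide (5) by $v(U)$. Integrate over $(-\infty,1)$ for the accumulation front and over $(0,\infty)$ for the depletion front. This gives

$$c_+\int_a^b\frac{dE}{v}\ge\frac{m-a}{\nu}+\int_{-\infty}^0\Big(1-\frac{j}{v(U)}\Big)d\zeta-\Big(\frac j{v_m}-1\Big),\qquad c_-\int_a^m\frac{dE}{v}\le\frac{b-a}{\nu}.$$

As $j\downarrow v_m$, we have $b-m\to0$. The integral over $\zeta$ stays bounded away from zero, because $|U'|\le C/c_+$ and $c_+$ grows. Thus $c_+>c_-$ near $v_m$. Exchanging the roles of the two fronts gives $c_->c_+$ near $v_M$. ∎

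We also regard $c_\pm$ as functions of $h$ through $\mathcal J$, and put $h_*=h(J_*)$. Call an integer $k\ge1$ *admissible* if

$$D_2:=kc_--(k-1)c_+>0,\qquad D_4:=kc_+-(k-1)c_->0\qquad\text{on }[h_p,h_v], \tag{6}$$

$$(k-1)\int_{h_p}^{h_v}\Big(\frac{c_+}{D_2}+\frac{c_-}{D_4}\Big)dh<2\min(h_p,\,1-h_v). \tag{7}$$

**Theorem.** *Assume (A)–(D) and $J_v<J_*<J_p$. For all sufficiently large $N$ and every admissible $k$, Eqs. (1)–(2) have a Poincaré section containing a compact set $\mathcal K_k$ with the following properties.*

1. *The return map sends $\mathcal K_k$ into its own interior and has a fixed point there.*
2. *Every solution starting in $\mathcal K_k$ oscillates forever. It carries $k$ accumulation and $k$ depletion fronts, except between the exit of a front and the emission of its replacement.*
3. *Let $\Theta_k$ and $J_k(\tau)$ be the period and current of the cycle constructed in Sec. 3. There are numbers $\eta_N\to0$ such that, for large $n$, the return times $t_n$ of each such solution satisfy*
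$$|t_{n+1}-t_n-N\Theta_k|\le\eta_NN,\qquad |J(t)-J_k((t-t_n)/N)|\le\eta_N\quad(t_n\le t\le t_{n+1}).$$

*The sets $\mathcal K_k$ are disjoint, so these oscillations coexist at the same bias.*

**Corollary.** *Fix $v$, $\nu$ and $\phi\in(a(J_*),b(J_*))$, and let $\epsilon=J_p-J_v$ be small, with $J_v<J_*<J_p$. There are constants $C_1,C_2>0$ such that every $k\le C_1/\epsilon$ is admissible and no $k>C_2/\epsilon$ is. For $k\le C_1/\epsilon$ the limiting frequency is*

$$\frac1{N\Theta_k}=\frac{k\,c_*}{N}\,[1+O(\epsilon)]. \tag{8}$$

The hypotheses can be met for every $v$ and $\nu$ satisfying (A) and (B). For example, $j_e=(1-\theta)J_*+\theta v$ with $0<\theta<1$ satisfies (C), and gives of order $1/\theta$ modes. All the conditions persist under small changes of the parameters.

***3. Trains of dipoles.*** Use the variables $i/N$ and $\tau=t/N$. The limiting dynamics [5], which we justify in Sec. 6, is as follows. Fronts move with speeds $c_\pm(h)$ and disappear at position 1. The current is $\mathcal J(h)$. With $n_+$ accumulation fronts and $n_-$ depletion fronts,

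$$\frac{dh}{d\tau}=n_-c_--n_+c_+.$$

A low-field emitter switches to high field and emits a depletion front when $h$ falls to $h_p$. A high-field emitter switches back and emits an accumulation front when $h$ rises to $h_v$.

A *$k$-cycle* is a periodic orbit made of these four stages:

| Stage | $(n_+,n_-)$ | $dh/d\tau$ | The stage ends when |
|---|---|---|---|
| 1 | $(k,k)$ | $k(c_--c_+)$ | an accumulation front exits |
| 2 | $(k-1,k)$ | $D_2$ | $h=h_v$ and an accumulation front is emitted |
| 3 | $(k,k)$ | $k(c_--c_+)$ | a depletion front exits |
| 4 | $(k,k-1)$ | $-D_4$ | $h=h_p$ and a depletion front is emitted |

**Proposition 1.** *If $J_v<J_*<J_p$ and $k$ is admissible, there is exactly one $k$-cycle.*

*Proof.* Let $y_l^\pm$ be the distance covered in stage $l$ by fronts of each type, and let $\ell_\pm=\sum_l y_l^\pm$. Stage 1 starts at $h_p$ and ends at some $p\in(h_p,h_*)$. Stage 3 starts at $h_v$ and ends at some $q\in(h_*,h_v)$. The point $h_*$ is never reached, because $c_\pm$ are $C^1$. Hence $y_1^+$ and $y_3^-$ may take any positive values, and they determine all the other distances.

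Put $r_1=(c_-/c_+)(p)>1$ and $r_3=(c_+/c_-)(q)>1$. We have $y_2^+=\int_p^{h_v}c_+\,dh/D_2$ and $dp/dy_1^+=k(r_1-1)$. Therefore

$$\frac{dy_2^+}{dy_1^+}=-\frac{k(r_1-1)}{1+k(r_1-1)},\qquad \frac{dy_4^-}{dy_3^-}=-\frac{k(r_3-1)}{1+k(r_3-1)}, \tag{9}$$

where the second formula follows in the same way. Both derivatives lie in $(-1,0)$.

The change of $h$ over each half of the cycle gives

$$k(y_1^-+y_2^-)=\Delta+ky_1^++(k-1)y_2^+,\qquad k(y_3^++y_4^+)=\Delta+ky_3^-+(k-1)y_4^-.$$

It follows that $k(\ell_+-\ell_-)=y_2^+-y_4^-$. Thus the two conditions that a front travel exactly the length of the SL,

$$k\ell_+-y_2^+=1,\qquad k\ell_--y_4^-=1,$$

are equivalent.

At the start of stage 1, the depletion fronts are at $l\ell_-$ and the accumulation fronts are at $y_3^++y_4^++l\ell_+$, for $l=0,\dots,k-1$. The low-field domains between them must have total length $1-h_p$. This condition and the travel condition are together equivalent to

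$$ky_1^++\tfrac{k-1}2(y_2^++y_4^-)=h_p,\qquad ky_3^-+\tfrac{k-1}2(y_2^++y_4^-)=1-h_v. \tag{10}$$

Subtraction fixes $y_1^+-y_3^-$. Take the smaller of these two distances as the unknown. Its equation has right side $\min(h_p,1-h_v)$. By (9), its left side increases with slope greater than 1. By (7), the left side is smaller than the right side when the unknown is zero. So (10) has exactly one positive solution.

It remains to check that fronts do not collide. Let $W(\tau)$ be the width of the low-field domain whose rear front is emitted at $\tau=0$, and continue both of its fronts beyond the collector. Then $W'=c_+-c_-$. The local minima of $W$ occur at times $\tau_*+l\Theta_k$, where $\tau_*$ is the instant of stage 2 at which $h=h_*$. These minima depend affinely on $l$.

For $l=k-1$ the leading front has left the SL and the rear front has not, so $W>0$. For $l=0$, note that $dh/d\tau\ge k(c_--c_+)$ on $[0,\tau_*]$. Hence $W(0)-W(\tau_*)\le(h_*-h_p)/k$, whereas

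$$W(0)>y_4^+\ge(q-h_p)/k>(h_*-h_p)/k.$$

Thus $W>0$ throughout the life of the domain. High-field domains are treated by exchanging the two kinds of front. ∎

*Proof of the Corollary.* On $[h_p,h_v]$, both $|c_+-c_-|$ and $\Delta$ are $O(\epsilon)$. If $k\epsilon$ is small enough, then $D_2\ge c_+/2$ and $D_4\ge c_-/2$. The integral in (7) is then at most $4\Delta$, so $k$ is admissible. Conversely, Lemma 1 gives $|c_+-c_-|\ge C\epsilon$ at one end of the interval, so (6) forces $k\le C_2/\epsilon$. Finally, (8) follows from $k\ell_+=1+y_2^+$, $y_2^+\le2\Delta$ and $\ell_+=\Theta_k[c_*+O(\epsilon)]$. ∎

***4. Stability and crossover range.*** Let $X\in\mathbb R^{2k-1}$ list the positions of the old fronts at the moment when a depletion front is emitted. Let $h(X)$ be the total length of the high-field domains. Starting stage 1 from $h=h(X)$ and completing the four stages defines a $C^1$ map $\mathcal P$ near the fixed point $X^*$ of the $k$-cycle. Its image lies in the hyperplane $h(X)=h_p$.

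**Proposition 2.** *If $J_v<J_*<J_p$, all eigenvalues of $D\mathcal P(X^*)$ lie strictly inside the unit circle. If $J_*\notin[J_v,J_p]$, every $k$-cycle with $k\ge2$ is unstable.*

*Proof.* Let $\xi_n$ and $\eta_n$ be the first-order variations of $y_1^++y_2^+$ and $y_3^-+y_4^-$ in cycle $n$. Prolonging stage 1 and shortening stage 2 both take place at $h=p$. Together with (9), this gives

$$\delta(y_1^-+y_2^-)=r_1\xi_n,\qquad \delta y_1^+=[1+k(r_1-1)]\,\xi_n.$$

Likewise $\delta(y_3^++y_4^+)=r_3\eta_n$ and $\delta y_3^-=[1+k(r_3-1)]\,\eta_n$. Each front travels a total distance of 1, so

$$r_3\sum_{l=n}^{n+k-1}\eta_l+\sum_{l=n+1}^{n+k}\xi_l+k(r_1-1)\xi_{n+k}=0,$$

$$r_1\sum_{l=n}^{n+k-1}\xi_l+\sum_{l=n}^{n+k-1}\eta_l+k(r_3-1)\eta_{n+k-1}=0.$$

An eigenvalue $1/z\neq0$ gives a solution proportional to $z^{-n}$. This solution is nonzero, because positions are sums of past displacements. With $S=(1+z+\dots+z^{k-1})/k$, we obtain

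$$(S+r_1-1)(S+r_3-1)=r_1r_3\,z\,S^2. \tag{11}$$

Conversely, every root $z\ne0,1$ of (11) gives an eigenvalue. To see this, define position variations by summing the displacements. The resulting variation of $h(X)$ is conserved from cycle to cycle and is proportional to $z^{-n}$. It therefore vanishes, as required.

The root $z=1$ does not give an eigenvalue. The corresponding variations would solve the linearization of (10), which is nonsingular by (9). For $k=1$ there is no other root.

Let $k\ge2$ and $z\ne1$. A root of (11) has $S\neq0$. Define $\alpha=1-1/r_1$, $\beta=1-1/r_3$, $\omega=e^{2\pi i/k}$ and

$$G(z)=\frac{1/S-1}{1-z}=\frac{k}{1-z^k}-\frac1{1-z}=\sum_{l=1}^{k-1}\frac1{1-\omega^lz}.$$

Equation (11) reads $[1+\alpha(1-z)G][1+\beta(1-z)G]=z$. After removing a factor $1-z$, it becomes

$$\Phi(z):=\Big(1+\frac1{\alpha G}\Big)\Big(1+\frac1{\beta G}\Big)=z. \tag{12}$$

Each term of $G$ has real part greater than, equal to, or less than $1/2$ according as $|z|<1$, $|z|=1$ or $|z|>1$.

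If $J_v<J_*<J_p$, then $\alpha,\beta>0$. For $|z|\le1$ we have $\operatorname{Re}G>0$, so both factors in (12) have modulus greater than 1. There is thus no root with $|z|\le1$. This proves stability.

Now let $J_*>J_p$; the case $J_*<J_v$ is symmetric. Then $\beta>0>\alpha$. Stage 2 requires $D_2(p)>0$, that is, $\alpha>-1/(k-1)$. On the unit circle, away from the poles of $G$,

$$|G+1/\alpha|^2-|G|^2=[1+(k-1)\alpha]/\alpha^2>0,$$

so $|\Phi|>1$. At the poles of $G$ we have $\Phi=1\ne z$. Hence $\Phi(z)-sz$ has no zero on the circle for $0\le s\le1$, and (12) has as many roots in the disk as $\Phi$ has zeros.

These zeros solve $G=-1/\alpha$. Since $G$ has degree $k-1$ and $-1/\alpha>k-1=G(0)$, all $k-1$ of them lie in the disk and none is zero. In particular $\Phi(0)\neq0$. So (12) has $k-1$ roots with $0<|z|<1$, and the cycle is unstable. ∎

The mechanism is a repulsion between fronts. After an emission, the current relaxes toward $J_*$. If $J_*$ lies between the two thresholds, this relaxation brings the current closer to the next threshold. A front that follows its predecessor too closely is therefore replaced after a longer delay.

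Proposition 2 also locates the crossover. Suppose that a change of the contact multiplies a reference curve $\hat j_e$ by a factor $\kappa$. Multidipole cycles are then stable in the intermediate range

$$J_*/\hat J_p<\kappa<J_*/\hat J_v,$$

and unstable on either side of it. The ratio of the endpoints is the peak-to-valley ratio of the emitter.

***5. Fronts remain sharp.*** To return to finite $N$, we need a bound on the width of a front that does not deteriorate with time.

Choose a closed interval $I$ containing $[J_v,J_p]$ in its interior. Take it so close to $[J_v,J_p]$ that the inequalities in (C) and (D) extend to all currents in $I$. Choose $m_1$ and $m_2$ with

$$\max(e_p,E_M)<m_1<m(j)<m_2<\min(e_v,E_m)\qquad(j\in I).$$

Call a site *low* if $E_i\in[e_-,m_1]$, and *high* if $E_i\in[m_2,e_+]$. While $J(t)\in I$, all fields remain in $\mathcal E$.

The next two lemmas also hold with low and high exchanged, $a$ and $b$ exchanged, and $c_-$ in place of $c_+$. The proofs are the same with the inequalities reversed.

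**Lemma 2.** *There are constants $T_s,V,g,C>0$ such that the following hold for any continuous $J(t)\in I$.*

*(i) While site $i-1$ is low, site $i$ becomes low within time $T_s$ and then stays low.*

*(ii) If sites $i_0,\dots,i_1$ are low at time $t$, then the sites $i_0+V(s+1)\le i\le i_1$ are low at time $t+s$.*

*(iii) Let $\dot A=J-v(A)$ with $A\in a(I)$. If sites $i_0,\dots,i$ are low during $[t,t+s]$, then*
$$|E_i-A|(t+s)\le e^{-gs}\max_{i_0<l\le i}|E_l-A|(t)+Ce^{-g(i-i_0)}.$$

*Proof.* (i) If $E_{i-1}\le m_1\le E_i$, then (4) gives $\dot E_i\le(v/\nu)[m_1-f_J(m_1)]$. This is uniformly negative, because $v(m_1)>\max I$.

(ii) The function $m_1+\lambda\max\{i_0+V(s+1)-i,\,0\}$ is a supersolution wherever it is below $e_+$, provided $\lambda$ is small and $\lambda V$ is large.

(iii) The differences $u_l=E_l-A$ satisfy

$$\dot u_l=-g_lu_l-\frac{v(E_l)}{\nu}(u_l-u_{l-1}),\qquad g_l=\frac{v(E_l)-v(A)}{E_l-A}.$$

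On low sites $g_l$ has a positive lower bound. For small $g$, the right side of the claimed inequality is a supersolution of this linear system. ∎

**Lemma 3.** *There is a constant $M_0$ with the following property. For every $M$ there are $T_0$ and $C_0$, and for every $T\ge T_0$ there is $\delta>0$, such that the following holds. Suppose that $j\in I$, and that $J(t)\in I$ and $|J(t)-j|\le\delta$ on $[0,T]$. Suppose that site 0 is low on $[0,T]$ and that the sites $M\le i\le N'$ are high at $t=0$. Then there is an $x$ with $|x-c_+(j)T|\le C_0$ such that, at time $T$,*

$$E_i<m_1\quad(1\le i\le x-M_0),\qquad E_i>m_2\quad(x+M_0\le i\le N').$$

The point of the lemma is that $M_0$ does not depend on $M$. The proof adapts the barriers of Fife and McLeod [9] and the squeezing method of Chen [10].

*Proof.* Continue the initial data by high values beyond $N'$, and continue $E_0(t)$ by a constant after $T$. First take $J\equiv j$, and write $c=c_+(j)$. All constants below are uniform in $j\in I$.

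*Removing the boundary.* By Lemma 2(i), the sites $i\le t/(2T_s)$ are low during $[t/2,t]$. Put $y(t)=t/(2T_s)-2$. By Lemma 2(iii), $E_i-a$ is exponentially small in $t$ for $y-1\le i\le y+2$.

Let $\chi$ rise smoothly from 0 to 1 on $[0,1]$, and put $\tilde E_i=a+\chi(i-y)(E_i-a)$. For large $t$, the profile $\tilde E$ solves (1) on all of $\mathbb Z$ up to a residual of size at most $R(t)=Ce^{-g_1t}$, with $g_1>0$.

*Barriers.* Consider the profiles

$$E_i^\pm=U(i-ct+\xi_\pm)\pm q_\pm,\qquad \dot q_\pm=-\gamma q_\pm+R,\qquad \dot\xi_\pm=\pm\sigma\gamma q_\pm .$$

Inserting $E^+$ into (1) leaves the residual

$$R+q_+(\sigma\gamma U'-\gamma)+[v(U+q_+)-v(U)]\Big[1+\frac{U(\zeta)-U(\zeta-1)}\nu\Big].$$

Choose $\gamma$ and $\varepsilon_0$ small. In the tails of $U$, the last term is then at least $\gamma q_+$ for $0\le q_+\le\varepsilon_0$. On the remaining compact set $U'$ is bounded below. So the residual is at least $R$ everywhere if $\sigma$ is large. Likewise $E^-$ has residual at most $-R$. Hence the ordering $E^-\le\tilde E\le E^+$ is preserved. The *levels*

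$$L_\pm=\xi_\pm\pm\sigma\Big(q_\pm+\int_t^\infty R\Big)$$

are constant in time.

We now start the barriers. Compare $E$ with an everywhere low solution and with an everywhere high solution. Lemma 2(iii) shows that $a-\varepsilon_0/4\le\tilde E_i\le b+\varepsilon_0/4$ at a large time $t_1$. Also $\tilde E=a$ far upstream. By Lemma 2(ii) and (iii), $|\tilde E_i-b|\le\varepsilon_0/4$ beyond a site that depends only on $M$. We may assume $\int_{t_1}^\infty R\le\varepsilon_0/2$. So the barriers can be started at $t_1$ with $q_\pm=\varepsilon_0/2$ and $|L_\pm|\le D=D(M)$.

*Squeezing.* Suppose $L_+-L_-\ge1$. Wait a bounded time, until $q_\pm\le\varepsilon_0/4$ and $|\xi_\pm-L_\pm|\le1/4$. Call this time $t$.

Choose $Z$ so that $U'(\zeta)\le1/(2\sigma)$ for $|\zeta|\ge Z$. Call site $i$ a *core* site if $|i-c(t+1)+\xi|\le Z+1$ for some $\xi\in[L_-,L_+]$. The core sites form an interval whose length is bounded in terms of $D$.

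At time $t$, the two barriers differ at the first core site by at least a constant $\kappa_1(D)>0$. So $\tilde E$ is at distance at least $\kappa_1/2$ from one of them, say $E^+$. The difference $w=E^+-\tilde E\ge0$ satisfies $\dot w_i\ge-Cw_i+\mu w_{i-1}$ with $\mu>0$. Hence $w_i(t+1)\ge\kappa_2(D)>0$ on the whole core.

Let $\vartheta=\min\{1/2,\ \kappa_2/\max U',\ \sigma\varepsilon_0/2\}$. At time $t+1$, replace $(\xi_+,q_+)$ by $(\xi_+-\vartheta,\ q_++\vartheta/(2\sigma))$. The new barrier still lies above $\tilde E$: on the core because of the margin $\kappa_2$, and elsewhere because $U'\le1/(2\sigma)$. Its level is lower by $\vartheta/2$.

After a number of steps that depends only on $M$, we reach $L_+-L_-\le1$. From then on $q_\pm\to0$. Put $x=cT-L_+$. For $T\ge T_0(M)$, the profile $\tilde E$ satisfies the claimed inequalities with a fixed margin, and $M_0$ depends only on the profiles $U$.

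*Varying current.* Keep the same input $E_0(t)$. Replacing $j$ by $J(t)$ changes the solution by at most $\delta Te^{CT}$ in the supremum norm, which is below the margin for small $\delta$. This covers the sites $i\ge y(T)+1$. The remaining sites are strictly low by Lemma 2(i). ∎

***6. Multistability.*** We now prove the Theorem. Only finitely many $k$ are admissible, so it suffices to treat one. Below, $o(1)$ denotes terms that vanish as $N\to\infty$, uniformly in the initial state.

*Step 1: the set $\mathcal K_k$.* By Proposition 2, there are a norm and a number $\theta_0<1$ such that

$$\|\mathcal P(X)-X^*\|\le\theta_0\|X-X^*\|$$

on a ball $\mathcal B$ of small radius $d$ about $X^*$. Each $X\in\mathcal B$ defines a current $j_X=\mathcal J(h(X))$. It also defines a pattern of domains, which is low next to the emitter and switches at the points $NX_l$.

Let $\mathcal C(X)$ be the set of states that have $E_0=m_1$, obey the bias condition, and satisfy three restrictions:

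- every field lies in $\mathcal E$;
- sites at distance at least $4M_0+1$ from all $NX_l$ are low or high, as the pattern prescribes;
- sites at distance at least $\sqrt N+1$ from all $NX_l$ and from the emitter are within $\rho$ of $a(j_X)$ or $b(j_X)$.

We switch on the second and third restrictions linearly over one unit of distance, starting at $4M_0$ and at $\sqrt N$ respectively. The interval permitted to each $E_i$ then depends continuously on $X$. For large $N$, the set $\mathcal C(X)$ is convex and nonempty. Put $\mathcal K_k=\bigcup_{X\in\mathcal B}\mathcal C(X)$.

The emitter switches quickly. If $J\ge[J_p+j_e(m_1)]/2$, then $E_0$ passes from $m_1$ to $e_v$ in a bounded time $T_e$. If $J\le[J_v+j_e(m_2)]/2$, it passes from $m_2$ to $e_p$ in a bounded time, which we also call $T_e$.

We choose the constants in this order. First take $M>\max\{8M_0+4,\ V(T_e+1)+1\}$. Next take $T=T_0(M)$ and the corresponding $\delta$ from Lemma 3. Then take $\rho$ and $d$ small, and finally $N$ large.

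*Step 2: a continuity argument.* Start in $\mathcal C(X)$, and let $h_N(t)$ be the fraction of high sites. Consider the largest time interval, up to the first return, on which the following two conditions hold.

(a) Both $J$ and $\mathcal J(h_N)$ lie in $I$, and $J$ varies by at most $\delta$ over any time $T$.

(b) Distinct fronts are at least $d_0N$ sites apart. Each switch of the emitter takes at most $T_e$ and occurs when all fronts are at least $d_0N$ sites away from it.

Here $2d_0>0$ is a lower bound for the corresponding distances in the limiting dynamics. We shall show that (a) and (b) hold with room to spare, so the interval extends to the first return.

Apply Lemma 3 to each front on consecutive intervals of length $T$. For "site 0" take the last site of the domain behind the front. This site keeps its type during the interval, by Lemma 2(ii), or by Lemma 2(i) if the domain reaches the emitter. For a new front, start at time $T_e$ after the switch begins and take the emitter as site 0; Lemma 2(ii) supplies the hypothesis.

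Consequently the SL always consists of alternating low and high domains. They are separated by zones of bounded width, which move at bounded speed. In particular,

$$|h_N(t)-h_N(t')|\le C(1+|t-t'|)/N. \tag{13}$$

*Step 3: the current.* Let $A$ and $B$ solve $\dot A=J-v(A)$ and $\dot B=J-v(B)$, with initial values $a(j_X)$ and $b(j_X)$. They remain in $a(I)$ and $b(I)$.

For $t\ge N^{1/4}$, apply Lemma 2(iii) over the preceding time $N^{1/4}$. Every site farther than $\sqrt N/2$ from the zones and from the emitter is then within $o(1)$ of $A$ or $B$. For earlier times, apply the lemma from $t=0$. All but $O(\sqrt N)$ sites are then within $\varepsilon_N(t)=\rho e^{-gt}+o(1)$ of $A$ or $B$. Equations (2) and (3) therefore give

$$\phi=(1-h_N)A+h_NB+O(\varepsilon_N),\qquad J=(1-h_N)v(A)+h_Nv(B)+O(\varepsilon_N).$$

Evaluate $a$ and $b$ at $\mathcal J(h_N)$, and put $u=(B-A)-(b-a)$. The first relation gives

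$$A-a=-h_Nu+O(\varepsilon_N),\qquad B-b=(1-h_N)u+O(\varepsilon_N).$$

The total current cancels from the equation for $B-A$:

$$\frac{d}{dt}(B-A)=v(A)-v(B)=-\gamma_N(t)\,u+O(\varepsilon_N).$$

Here $\gamma_N$ is a weighted mean of slopes of $v$ on $a(I)$ and $b(I)$, so it has a positive lower bound. By (13), $b-a$ is slowly varying. Thus $u=O(\rho e^{-g_2t})+o(1)$ for some $g_2>0$, and

$$J(t)=\mathcal J(h_N(t))+O(\rho e^{-g_2t})+o(1). \tag{14}$$

The same error bounds $A-a$ and $B-b$. For small $\rho$ and large $N$, the current therefore varies by less than $\delta/2$ over any time $T$.

*Step 4: motion and emission of fronts.* For $t\ge N^{1/4}$, the current varies by $o(1)$ over any bounded time. We may then use Lemma 3 with an arbitrarily long step $T'$. It shows that the mean speed of a front during such a step is $c_\pm(h_N)+O(1/T')+o(1)$.

Let $N\to\infty$ and then $T'\to\infty$. Between emissions, the scaled positions converge to the unique solution of the front equations of Sec. 3. The collector does not affect sites upstream, so a front that reaches it simply leaves.

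The first switch, at $t=0$, takes at most $T_e$, because $J=J_p+O(\rho+d)+o(1)$. After it, the emitter field stays above $e_v$ as long as $J>J_v$. By (14), the next switch cannot begin before $h_N$ reaches $h_v+o(1)$.

Nor can that switch be delayed by a time of order $N$. Since $D_2(h_v)>0$, the current would then remain below $J_v$ by a fixed amount for an unbounded time. This would force $E_0$ through $m_2$. So the switch occurs at the limiting time up to $o(N)$, with $J=J_v+o(1)$, and it takes at most $T_e$.

The same argument applies at the end of stage 4. There $E_0$ crosses $m_1$ transversally, with $J=J_p+o(1)$. This crossing defines a continuous return map $P$ on $\mathcal K_k$.

Thus the solution follows the limiting orbit of $X$ up to $o(1)$. That orbit keeps its current in the interior of $I$ and its fronts $2d_0$ apart. This closes the continuity argument of Step 2.

*Step 5: return and fixed point.* Apply Lemma 3 once more, on a sufficiently long bounded interval ending at the return time. Each zone then lies within $M_0$ sites of a point $x_l$, and $(x_l/N)_l=\mathcal P(X)+o(1)$.

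We need a continuous way of reading off these positions. Take disjoint fixed windows around the points $NX_l^*$. Let $\chi_l$ be a continuous function with values in $[0,1]$, equal to 1 on the field interval upstream of front $l$ and to 0 on the interval downstream. Define $N\hat X_l(E)$ as the left end of window $l$ plus the sum of $\chi_l(E_i)$ over that window.

For the returned state $E'$ we have $|N\hat X_l(E')-x_l|\le M_0+1$. Hence

$$\|\hat X(E')-X^*\|\le\theta_0\|X-X^*\|+o(1). \tag{15}$$

By Step 3, the plateau errors of $E'$ are $o(1)$. So $\hat X(E')$ lies inside $\mathcal B$, and $E'$ satisfies all the inequalities defining $\mathcal C(\hat X(E'))$ strictly. Thus $P$ maps $\mathcal K_k$ into its interior.

Iterating (15) gives $\limsup_n\|X_n-X^*\|=o(1)$ along every orbit. Together with (14), this proves statements 2 and 3.

Let $\pi_X$ be the nearest-point projection onto $\mathcal C(X)$. It subtracts a common constant from $E_1,\dots,E_N$ and truncates each field to its permitted interval, the constant being fixed by the bias. It is therefore continuous in $(X,E)$. The map

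$$(X,E)\mapsto\big(\hat X(P\pi_XE),\ P\pi_XE\big)$$

sends the compact convex set $\mathcal B\times\mathcal E^N$ continuously into itself. By Brouwer's theorem it has a fixed point. At that point $E\in\mathcal C(X)$, so $\pi_XE=E$ and $PE=E$. This proves statement 1.

Finally, states in different sets $\mathcal K_k$ have different numbers of macroscopic domains, so the sets are disjoint. ∎

The periodic solutions have positive electron densities. Indeed, $\nu\dot n_1=j_e(E_0)-v(E_1)n_1$, and $\nu\dot n_i=v(E_{i-1})n_{i-1}-v(E_i)n_i$ for $i\ge2$. Positivity of a periodic solution follows by induction on $i$.

In conclusion, the coexistence of two self-oscillations found numerically in Ref. [2] is not an upper limit. A long SL whose emitter peak and valley enclose $J_*$ supports a dipole train for every admissible $k$. There are of order $1/(J_p-J_v)$ such modes, with nearly harmonic frequencies, and the initial state selects among them without any change of bias.

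The result has three limitations. It concerns the drift reduction of the microscopic model, and the monopole mode of Ref. [2] is not among the modes constructed. At finite $N$, stability means attraction to a narrow set containing a periodic orbit; we do not claim that this orbit is unique or individually attracting. Lastly, a large number of modes requires an emitter peak-to-valley ratio close to one and a long sample, and we have not estimated the minimal number of wells.

**References**

[1] A. Wacker, Phys. Rep. **357**, 1 (2002); L. L. Bonilla and H. T. Grahn, Rep. Prog. Phys. **68**, 577 (2005).

[2] D. Sánchez, M. Moscoso, L. L. Bonilla, G. Platero and R. Aguado, arXiv:cond-mat/9901169.

[3] L. L. Bonilla, G. Platero and D. Sánchez, Phys. Rev. B **62**, 2786 (2000); arXiv:cond-mat/9909449.

[4] A. Carpio, L. L. Bonilla, A. Wacker and E. Schöll, arXiv:cond-mat/0003258; A. Carpio, L. L. Bonilla and G. Dell'Acqua, arXiv:cond-mat/0201316.

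[5] L. L. Bonilla, I. R. Cantalapiedra, G. Gomila and J. M. Rubí, Phys. Rev. E **56**, 1500 (1997); arXiv:cond-mat/9705264.

[6] I. R. Cantalapiedra, M. J. Bergmann, L. L. Bonilla and S. W. Teitsworth, arXiv:cond-mat/0011162.

[7] A. Amann, J. Schlesner, A. Wacker and E. Schöll, arXiv:cond-mat/0112215; A. Amann, K. Peters, U. Parlitz, A. Wacker and E. Schöll, arXiv:cond-mat/0302327; A. Amann and E. Schöll, J. Stat. Phys. **119**, 1069 (2005).

[8] J. Mallet-Paret, J. Dynam. Differential Equations **11**, 49 (1999), Theorem 2.1 and Sec. 6.

[9] P. C. Fife and J. B. McLeod, Arch. Rational Mech. Anal. **65**, 335 (1977).

[10] X. Chen, Adv. Differential Equations **2**, 125 (1997).
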